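\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{ytableau}
\usepackage{hyperref}

\DeclareMathOperator{\arm}{arm}
\DeclareMathOperator{\leg}{leg}
\DeclareMathOperator{\down}{down}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Hk}{\mathcal{H}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\title[Schur positivity of Macdonald polynomials]{Chromatic quasisymmetric functions and Schur positivity of Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We expand the skew Macdonald polynomial $P_{\mu/\nu}(x;q,t)$ in the basis $P_\lambda(x;q,\tau)$, with one product for each of certain standard tableaux. The formula has no negative terms when $t$ is small. It follows that every Macdonald polynomial of degree $n$ is Schur positive when $0<t\le q^{n-1}<1$, and this exponent is sharp. For $t=q^k$ we use orthogonal representations of Hecke algebras to go further: if $\lambda$ has $N$ rows and $k\ge N-1+\lambda_2-\lambda_N$, then the coefficient of $s_\lambda$ is nonnegative for every $\mu/\nu$ and every real $q>0$. This proves the numerical form of Haglund's positivity conjecture in that range. The same results hold for Jack polynomials.
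\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{Macdonald polynomials} $P_\mu(x;q,t)$ are symmetric functions that reduce to Schur functions when $t=q$ \cite{macdonald}. For other values of the parameters their Schur coefficients can have either sign. Haglund conjectured that the signs disappear when $t$ is a power of $q$. More precisely, if $J_\mu$ is the integral form, $\mu,\lambda\vdash n$, and $k$ is a positive integer, then
\begin{align}
F^k_{\mu\lambda}(q)=\frac{\langle J_\mu(x;q,q^k),s_\lambda\rangle}{(1-q)^n}
\end{align}
should lie in $\mathbb N[q]$. We call the consequence that $F^k_{\mu\lambda}(q)\ge0$ for all real $q>0$ the \emph{numerical form} of the conjecture. At $q=1$ it says that the Jack polynomials with parameter $\alpha=1/k$ are Schur positive, which is also open \cite{ahw,ah}.

Earlier results concern special shapes or the value $k=2$. Yoo treated one-row, two-column and hook cases \cite{yoo1,yoo2}, and Bhattacharya treated the pairs with $K_{\mu\lambda}=1$ or $K_{\lambda'\mu'}=1$ \cite{bhattacharya}. For $k=2$, symmetric spaces give positivity when $q$ is an odd prime power \cite{he} and when $q=1$ \cite{ah}.

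Our main result places no restriction on $\mu$. Write $N$ for the number of rows of $\lambda$, and assume $N\ge2$. We prove in Corollary \ref{cor:haglund} that
\begin{align}
\label{intro-main}
F^k_{\mu\lambda}(q)\ge0\quad\text{for all $\mu$ and all $q>0$, provided}\quad k\ge N-1+\lambda_2-\lambda_N .
\end{align}
The bound is always at most $n-1$. It is $O(\sqrt n\log n)$ for almost all $\lambda\vdash n$ by \cite{erdos-lehner}, and it is $N-1$ for rectangles of any width.

We also obtain a result for arbitrary real parameters. For $0<q,t<1$, every $P_\mu(x;q,t)$ of degree $n$ is Schur positive when $t\le q^{n-1}$, and this fails for every larger $t$ that is not a power of $q$ (Corollary \ref{cor:sharp}). Thus the region of Schur positivity in degree $n$ is determined except on the curves $t=q^2,\dots,q^{n-2}$.

These results fall short of Haglund's conjecture in two ways. They concern the values of $F^k_{\mu\lambda}$ and not its coefficients, and they leave open the $k$ below the bound in \eqref{intro-main}.

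Our starting point is Haglund and Wilson's expansion of $J_\mu$ into chromatic quasisymmetric functions \cite{hw}, which they hoped would bear on the conjecture. Griffin, Mellit, Romero, Weigl and Wen \cite{gmrww}, building on \cite{cgm}, later expanded chromatic quasisymmetric functions back into Macdonald polynomials. They remarked that composing the two expansions gives a formula for the identity matrix. We compose them with \emph{different} values of the second parameter. The alternating sum over graphs then factors, and the sign of each factor can be read from a tableau. This is Theorem \ref{thm:formula}.

To reach \eqref{intro-main} we must also control some negative terms. We do this by stretching each cell of $\mu$ into a column of $k$ cells, in the spirit of Kerov's anisotropic diagrams \cite{kerov}. This turns partial sums of our formula into diagonal matrix entries in a representation of a Hecke algebra.

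Section \ref{sec:background} collects the results we cite, and Section \ref{sec:macdonald} contains the formula and the positivity theorems. Section \ref{sec:jack} treats Jack polynomials, where the formula is especially simple.

\section{Background}
\label{sec:background}

\subsection{Macdonald polynomials}

Diagrams are French, and the cell $(i,j)$ lies in row $i$ from the bottom and column $j$. The \emph{arm} and \emph{leg} of a cell count the cells strictly to its right in its row and strictly above it in its column. We write $\langle\,,\rangle$ for the Hall inner product, $[m]=1+q+\dots+q^{m-1}$, and $[m]!=[1][2]\cdots[m]$.

The facts about Macdonald polynomials below are in \cite[Chapter VI]{macdonald}. For a cell $c$ of $\rho$, let
\begin{align}
b_\rho(c)=\frac{1-q^{\arm_\rho(c)}t^{\leg_\rho(c)+1}}{1-q^{\arm_\rho(c)+1}t^{\leg_\rho(c)}}.
\end{align}
The integral form $J_\rho$ is $P_\rho$ times the product of the numerators of the $b_\rho(c)$. If $\rho/\sigma$ is a horizontal strip, then $\psi_{\rho/\sigma}$ is the product of $b_\sigma(c)/b_\rho(c)$ over the cells $c$ whose row meets the strip and whose column does not. For a semistandard tableau $T$, let $\psi_T$ be the product of these weights over the strips of $T$. Then
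\begin{align}
\label{monomial}
P_{\mu/\nu}(x;q,t)=\sum_T\psi_T\,x^T .
\end{align}
These functions are unchanged by $(q,t)\mapsto(q^{-1},t^{-1})$, and $\psi_T>0$ when $0<q,t<1$.

\begin{defn}
The \emph{connection coefficients} $C_{\mu/\nu,\lambda}(q,t,\tau)$ are defined by
\begin{align}
P_{\mu/\nu}(x;q,t)=\sum_\lambda C_{\mu/\nu,\lambda}(q,t,\tau)\,P_\lambda(x;q,\tau).
\end{align}
\end{defn}

At $\tau=q$ these are the Schur coefficients. The dual Cauchy identity gives
\begin{align}
\label{dual}
C_{\mu/\nu,\lambda}(q,t,\tau)=\langle P_{\mu/\nu}(x;q,t),\,\omega P_{\lambda'}(x;\tau,q)\rangle .
\end{align}
In two variables the Macdonald polynomials are continuous $q$-ultraspherical polynomials. With $(a;q)_i=\prod_{j=0}^{i-1}(1-aq^j)$, Rogers' connection formula \cite[Section 7.6]{gasper-rahman} gives
\begin{align}
\label{rogers}
C_{(d+i,d-i),(d,d)}(q,t,\tau)=\tau^i\,\frac{(q;q)_{2i}}{(t;q)_{2i}}\cdot\frac{(t/\tau;q)_i\,(t;q)_i}{(q;q)_i\,(q\tau;q)_i}.
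\end{align}

We use the rational functions
\begin{align}
\zeta(a,b)=\frac{a-qb}{a-b},\qquad
\xi_w(a,b)=\frac{wa-b}{a-b},\qquad
\Pi(a_1,\dots,a_m)=\prod_{i<j}\zeta(a_i,a_j).
\end{align}
They satisfy
\begin{gather}
\label{collapse}
(1-qw)+(w-1)\,\zeta(a,b)=(1-q)\,\xi_w(a,b),\\
\label{symmetrize}
\sum_{\pi\in\mathfrak S_m}\Pi(a_{\pi(1)},\dots,a_{\pi(m)})=[m]!.
\end{gather}
The first identity is immediate and the second is \cite[III.(1.4)]{macdonald}.

\subsection{Graphs}

An \emph{indifference graph} is a graph $H$ on $\{1,\dots,n\}$ in which $\{u,u+1,\dots,v\}$ is a clique whenever $\{u<v\}$ is an edge. Its \emph{chromatic quasisymmetric function} \cite{sw} is $X_H(x;q)=\sum_\kappa q^{\asc(\kappa)}x^\kappa$. The sum is over proper colorings, and $\asc(\kappa)$ counts the edges $\{u<v\}$ with $\kappa(u)<\kappa(v)$. This function is symmetric. It equals $\prod_i[n_i]!\,e_{n_i}$ when $H$ is a disjoint union of cliques of sizes $n_i$.

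\begin{defn}
Three indifference graphs $H_0,H_1,H_2$ form a \emph{modular triple} if there are distinct vertices $i,i+1,c$ such that
\begin{itemize}
\item in $H_0$, the vertices $i$ and $i+1$ are adjacent, have the same other neighbors, and are not adjacent to $c$,
\item $H_1$ is $H_0$ with $c$ joined to the nearer of $i$ and $i+1$, and
\item $H_2$ is $H_0$ with $c$ joined to both.
\end{itemize}
A function $f$ satisfies the \emph{modular law} if $(1+q)f(H_1)=qf(H_0)+f(H_2)$ for all such triples.
\end{defn}

\begin{thm}[{\cite[Theorems 1.1 and 1.2]{abreu-nigro}}]
\label{thm:modular}
The function $H\mapsto X_H(x;q)$ satisfies the modular law. Any function from indifference graphs to a $\mathbb Q(q)$-algebra that satisfies the modular law is determined by its values on disjoint unions of cliques.
\end{thm}

Number the cells of $\lambda\vdash n$ by $1,\dots,n$, going through the rows from top to bottom and through each row from left to right. The \emph{attacking graph} $G_\lambda$ joins two cells of the same row, and also joins each cell to the cells of the next lower row that lie strictly to its left. If $u$ is not in the bottom row, let $\down(u)$ be the cell directly below it and put
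\begin{align}
w(u)=q^{\arm_\lambda(u)}\tau^{\leg_\lambda(u)+1}.
\end{align}
Let $G_\lambda^+$ be $G_\lambda$ together with all the edges $\{u,\down(u)\}$. Every graph between $G_\lambda$ and $G_\lambda^+$ is an indifference graph, and $\{u,\dots,\down(u)-1\}$ is a clique of $G_\lambda$.

\begin{thm}[\cite{hw}]
\label{thm:hw}
Let $m(\lambda)=\sum_{i\ge2}\binom{\lambda_i}2$. For $G_\lambda\subseteq H\subseteq G_\lambda^+$, let
\begin{align}
\epsilon_H=\prod_{\{u,\down(u)\}\in H}(w(u)-1)\prod_{\{u,\down(u)\}\notin H}(1-qw(u)).
\end{align}
Then
\begin{align}
J_{\lambda'}(x;\tau,q)=q^{-m(\lambda)}(1-q)^{\lambda_1}\sum_{G_\lambda\subseteq H\subseteq G_\lambda^+}\epsilon_H\,X_H(x;q).
\end{align}
\end{thm}

\subsection{Hecke algebras}
\label{sec:hecke}

This subsection is needed only in Section \ref{sec:integer}. Fix $0<q<1$. Let $\Hk_m$ be the real Hecke algebra of $\mathfrak S_m$, with generators $g_i$ satisfying $(g_i-q)(g_i+1)=0$. A vector is \emph{invariant} under a set of generators if each of them multiplies it by $q$.

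A skew shape $\Theta$ with $m$ cells gives an $\Hk_m$-module $M_\Theta$ with an orthonormal basis $v_S$, indexed by the standard tableaux of shape $\Theta$ \cite{wenzl,ram}. Put $c_u=q^{j-i}$ if the entry $u$ of $S$ is in the cell $(i,j)$. Then
\begin{align}
\label{seminormal}
(g_u+1)v_S=\zeta(c_u,c_{u+1})\,v_S+\sqrt{\zeta(c_u,c_{u+1})\zeta(c_{u+1},c_u)}\;v_{S'},
\end{align}
where $S'$ is $S$ with $u$ and $u+1$ exchanged. The last term is zero if $S'$ is not standard. The generators act by symmetric matrices, so $M_\Theta$ is an orthogonal sum of irreducible modules. Its Frobenius characteristic is $s_\Theta$.

\section{Expansions of Macdonald polynomials}
\label{sec:macdonald}

To each cell $c=(i,j)$ we attach two monomials,
\begin{align}
z(c)=q^{j-1}t^{1-i},\qquad y(c)=\frac tq\,z(c).
\end{align}
If $c$ contains the entry $u$ of a standard tableau $T$, we write $z_u$ and $y_u$ for these.

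\subsection{A tableau formula}

\begin{defn}
Let $H$ be an indifference graph on $n$ vertices. A standard tableau $T$ with $n$ cells is \emph{$H$-admissible} if no edge of $H$ joins two entries in the same column of $T$. In that case we put
\begin{align}
\wt_H(T)=\psi_T\prod_{\{u<v\}\in H}\zeta(z_u,y_v).
\end{align}
\end{defn}

\begin{thm}
\label{thm:formula}
For any skew shape $\mu/\nu$ with $n$ cells and any $\lambda\vdash n$,
\begin{align}
\label{formula}
C_{\mu/\nu,\lambda}(q,t,\tau)=\gamma_\lambda\sum_T\wt_{G_\lambda}(T)\prod_u\xi_{w(u)}\big(z_u,y_{\down(u)}\big).
\end{align}
The sum is over the $G_\lambda$-admissible tableaux of shape $\mu/\nu$, the product is over the cells of $\lambda$ above its bottom row, and
\begin{align}
\gamma_\lambda=q^{-m(\lambda)}\prod_{u\in\lambda}\frac{1-q}{1-q^{\arm_\lambda(u)+1}\tau^{\leg_\lambda(u)}}.
\end{align}
\end{thm}

For example, take $\mu=(2,1)$, $\nu=\emptyset$, $\lambda=(1,1,1)$ and $\tau=q$. The graph $G_\lambda$ has no edges, $w(1)=q$, $w(2)=q^2$, and $\gamma_\lambda=1/[3]!$. The two tableaux
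\begin{align*}
\begin{ytableau}3\\1&2\end{ytableau}\hspace{40pt}\begin{ytableau}2\\1&3\end{ytableau}
\end{align*}
contribute, respectively,
\begin{align*}
\frac{(1+q)(1-t)}{1-qt}\cdot\frac{q-t}{1-t}\cdot(1+q^2)
\quad\text{and}\quad
\frac{(1-t^2)(1-q^2t)}{(1-qt)(1-qt^2)}\cdot(1+q)\cdot\frac{q^2-t^2}{1-t^2}.
\end{align*}
Adding these and dividing by $[3]!$, we find
\begin{align}
\label{example}
\langle P_{2,1}(x;q,t),s_{1,1,1}\rangle=\frac{(q-t)(1+t)}{1-qt^2}.
\end{align}

The proof needs two lemmas. The first shows in particular that the factors in \eqref{formula} have no poles for $0<q,t,\tau<1$.

\begin{lem}
\label{lem:position}
Let $u<v$ be entries of a standard tableau. Suppose that $u,\dots,v-1$ lie in distinct columns, or that $u+1,\dots,v$ do. Then one of the following holds.
\begin{enumerate}
\item The entry $v$ is strictly right of and weakly below $u$, and $y_v/z_u=q^at^b$ with $a\ge0$ and $b\ge1$.
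\item The entry $v$ is weakly left of and strictly above $u$, and $y_v/z_u=q^{-a}t^{-b}$ with $a\ge1$ and $b\ge0$.
\end{enumerate}
If $u$ and $v$ share a column, then $\zeta(z_u,y_v)=0$. Otherwise $\zeta(z_u,y_v)>0$ for $0<q,t<1$.
\end{lem}

\begin{proof}
Suppose $v$ is strictly northeast of $u$. The other two corners of the rectangle they span then hold entries between $u$ and $v$. One shares a column with $u$ and the other with $v$, contrary to the hypothesis. Since $v$ is not weakly southwest of $u$, we are in case (1) or (2).

For the same reason, if $u$ and $v$ share a column then no cell lies between them, so $qy_v=z_u$. In the remaining cases, $y_v/z_u$ and $qy_v/z_u$ are both less than $1$ or both greater than $1$.
\end{proof}

We call an ordering of a horizontal strip \emph{standard} if it lists each row from left to right. Any other ordering reverses two adjacent cells of some row. Since $\zeta(qz,z)=0$, only the standard orderings contribute when \eqref{symmetrize} is evaluated at the $z$-values of the strip.

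\begin{lem}
\label{lem:strip}
If $\rho/\sigma$ is a horizontal strip with $m$ cells and $T$ is a standard tableau of this shape, then
\begin{align}
\psi_T\prod_{u<v}\zeta(z_u,y_v)=\psi_{\rho/\sigma}\,\Pi(z_1,\dots,z_m).
\end{align}
\end{lem}

\begin{proof}
The weight $\psi_T$ has one factor for each cell $p'$ of the strip and each cell $c$ to its left in its row. If the column of $c$ misses the strip, then the leg of $c$ never changes and its factors telescope. These cells contribute $\psi_{\rho/\sigma}$.

Otherwise the column of $c$ contains a cell $p$ of the strip. This gives one factor for each pair of cells $p,p'$ of the strip with $p$ in a column to the left of $p'$. Write $x=z(p')/z(p)=q^et^h$. When $p'$ is added, the arm of $c$ grows from $e-1$ to $e$. Its leg is $h$ if $p$ is already present, and $h-1$ if not. Multiplying by the factor $\zeta$ of the pair gives, in these two cases,
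\begin{align*}
\frac{(1-tx/q)(1-qx)}{(1-x)(1-tx)}\cdot\frac{1-tx}{1-tx/q}&=\frac{1-qx}{1-x}=\zeta(z(p),z(p')),\\
\frac{(1-x/q)(1-qx/t)}{(1-x/t)(1-x)}\cdot\frac{x-t}{x-t/q}&=\frac{q-x}{1-x}=\zeta(z(p'),z(p)).\qedhere
\end{align*}
\end{proof}

For $\nu=\emptyset$, the next statement is the expansion of \cite{gmrww} in a different normalization. We give a direct proof that covers skew shapes.

\begin{prop}
\label{prop:chromatic}
For any indifference graph $H$,
\begin{align}
\langle P_{\mu/\nu}(x;q,t),\,\omega X_H(x;q)\rangle=\sum_T\wt_H(T),
\end{align}
where the sum is over the $H$-admissible tableaux of shape $\mu/\nu$.
\end{prop}

\begin{proof}
Let $f(H)$ be the right side. Suppose $H$ is a disjoint union of cliques of sizes $n_1,n_2,\dots$. By Lemma \ref{lem:strip}, \eqref{symmetrize} and \eqref{monomial}, $f(H)$ is $\prod_i[n_i]!$ times the coefficient of $x_1^{n_1}x_2^{n_2}\cdots$ in $P_{\mu/\nu}$. So is the left side. By Theorem \ref{thm:modular}, it remains to check the modular law for $f$.

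Take a modular triple, and suppose first that $c>i+1$. For an $H_0$-admissible tableau, Lemma \ref{lem:position} applies to the pairs $i<c$ and $i+1<c$. The two extra factors $\zeta$ are therefore finite, and each vanishes when its edge lies in a column. Hence all three values $f(H_j)$ may be summed over the $H_0$-admissible tableaux.

Group together the tableaux that differ only by exchanging $i$ and $i+1$, and let $a,b$ be the $z$-values of those two cells. The two vertices have the same other neighbors in $H_0$. So, by Lemma \ref{lem:strip}, the two orders have $H_0$-weights $R\,\zeta(a,b)$ and $R\,\zeta(b,a)$ for a common $R$. This remains true if one order is not standard, since its weight is then zero. With $y=y_c$, the group contributes $R$ times
\begin{align*}
1+q,\qquad \zeta(a,b)\zeta(b,y)+\zeta(b,a)\zeta(a,y),\qquad(1+q)\,\zeta(a,y)\zeta(b,y)
\end{align*}
to $f(H_0)$, $f(H_1)$ and $f(H_2)$. The middle expression equals $q+\zeta(a,y)\zeta(b,y)$, because the two sides have the same residues in $y$ and the same value at infinity. This is the modular law.

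If $c<i$, the same argument applies with the identity
\begin{align*}
\zeta(a,b)\zeta(z,a)+\zeta(b,a)\zeta(z,b)=q+\zeta(z,a)\zeta(z,b),
\end{align*}
where now $a,b$ are the $y$-values of the two cells and $z=z_c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Insert Theorem \ref{thm:hw} into \eqref{dual} and apply Proposition \ref{prop:chromatic} to each $H$. If $T$ is $G_\lambda$-admissible, then Lemma \ref{lem:position} applies to every pair $u<\down(u)$. As in the previous proof, we may therefore sum over the $G_\lambda$-admissible tableaux for every $H$. For a fixed $T$, the sum over $H$ is
\begin{align*}
\wt_{G_\lambda}(T)\prod_u\Big(1-qw(u)+(w(u)-1)\,\zeta(z_u,y_{\down(u)})\Big).
\end{align*}
By \eqref{collapse}, this is $(1-q)^{n-\lambda_1}$ times the term of $T$ in \eqref{formula}. Dividing by the scalar
\begin{align*}
J_{\lambda'}(x;\tau,q)/P_{\lambda'}(x;\tau,q)=\prod_{u\in\lambda}\big(1-q^{\arm_\lambda(u)+1}\tau^{\leg_\lambda(u)}\big)
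\end{align*}
produces $\gamma_\lambda$.
\end{proof}

\subsection{Schur positivity}

If $\lambda$ has one row, then \eqref{formula} has no factors $\xi$ and is nonnegative for all $0<q,t,\tau<1$. From now on $\lambda$ has $N\ge2$ rows.

\begin{thm}
\label{thm:real}
Suppose $0<q,t,\tau<1$ and $t\le q^{\lambda_2-1}\tau^{N-1}$. Then every term of \eqref{formula} is nonnegative. In particular, the coefficient of $s_\lambda$ in every $P_{\mu/\nu}(x;q,t)$ is nonnegative when $t\le q^{\lambda_2+N-2}$.
\end{thm}

\begin{proof}
We have $\gamma_\lambda>0$, and $\wt_{G_\lambda}(T)>0$ by Lemma \ref{lem:position}. Put $r=y_{\down(u)}/z_u$, so that the factor of $u$ is
\begin{align*}
\frac{w(u)-r}{1-r}.
\end{align*}
In case (2) of the lemma, $r>1>w(u)$ and the factor is positive. In case (1), $r\le t$. So the factor is nonnegative whenever $t\le w(u)$. The smallest $w(u)$ belongs to the cell $(2,1)$ and equals $q^{\lambda_2-1}\tau^{N-1}$.
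\end{proof}

\begin{cor}
\label{cor:sharp}
Let $n\ge2$ and $0<q,t<1$.
\begin{enumerate}
\item If $t\le q^{n-1}$, then every $P_{\mu/\nu}(x;q,t)$ of degree $n$ is Schur positive.
\item If $t>q^{n-1}$ and $t\notin\{q,q^2,\dots,q^{n-2}\}$, then $P_{(n)}(x;q,t)$ is not Schur positive.
\end{enumerate}
\end{cor}

\begin{proof}
The number $\lambda_2+N-2$ is the hook length of the cell $(2,1)$, so it is at most $n-1$. This proves (1).

For (2), we use the classical fact that the coefficient of $s_\lambda$ in $P_{(n)}$ is a positive multiple of $\prod_{(i,j)\in\lambda}(q^{i-1}-q^{j-1}t)$ \cite{macdonald,yoo1}. Choose $1\le j\le n-1$ with $q^j<t<q^{j-1}$. For $\lambda=(n-j,1^j)$, one factor is negative and the others are positive.
\end{proof}

\subsection{Integer powers of $q$}
\label{sec:integer}

When $t$ is a power of $q$, the columns of $\lambda$ of full height can be removed from the bound in Theorem \ref{thm:real}.

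\begin{thm}
\label{thm:integer}
Let $0<q,\tau<1$, and let $t=q^k$ for a positive integer $k$. If $t\le q^{\lambda_2-\lambda_N}\tau^{N-1}$, then $C_{\mu/\nu,\lambda}(q,t,\tau)\ge0$ for every $\mu/\nu$.
\end{thm}

\begin{cor}
\label{cor:haglund}
We have $F^k_{\mu\lambda}(q)\ge0$ for all $\mu$ and all real $q>0$ whenever
\begin{align}
k\ge N-1+\min(\lambda_2-\lambda_N,\ \lambda_1-\lambda_{N-1}).
\end{align}
\end{cor}

\begin{proof}
Take $\tau=q<1$ in the theorem. The number $F^k_{\mu\lambda}(q)$ is $C_{\mu,\lambda}(q,q^k,q)$ times a product of positive $q$-integers. Inverting $q$ covers $q>1$, and continuity covers $q=1$. This gives the first term of the minimum.

For the second, work in $N$ variables. The coefficient is zero unless $\mu$ has at most $N$ rows. For large $M$ we have
\begin{align*}
(x_1\cdots x_N)^MP_\mu(x_1^{-1},\dots,x_N^{-1})=P_{(M-\mu_N,\dots,M-\mu_1)}(x_1,\dots,x_N),
\end{align*}
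and likewise for $s_\lambda$. So we may replace both shapes by their complements.
\end{proof}

For instance, if $k\ge N-1$ then every $P_\mu(x_1,\dots,x_N;q,q^k)$ has a nonnegative Haar integral over $SU(N)$, since this integral extracts the coefficient of a rectangle.

In the range of Theorem \ref{thm:integer}, individual terms of \eqref{formula} can be negative. We will collect them into products of the following local sums.

\begin{defn}
A \emph{link} of size $d$ is a chain of partitions $\sigma^0\subseteq\sigma^1\subseteq\sigma^2\subseteq\sigma^3$ with differences
\begin{align*}
A=\sigma^1/\sigma^0,\qquad B=\sigma^2/\sigma^1,\qquad A'=\sigma^3/\sigma^2,
\end{align*}
such that $|A|=|A'|=d$ and both $A\cup B$ and $B\cup A'$ are horizontal strips.

Standard orderings $a$ of $A$ and $b$ of $A'$ are \emph{compatible} if $a_i$ and $b_j$ lie in different columns whenever $i>j$. For compatible orderings put
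\begin{align}
\label{kernel}
K_w(a,b)=\prod_{i>j}\zeta\big(z(a_i),y(b_j)\big)\prod_{i=1}^d\xi_{wq^{d-i}}\big(z(a_i),y(b_i)\big),
\end{align}
and otherwise put $K_w(a,b)=0$. Finally, let
\begin{align}
L_w=\sum_a\Pi(z(a_1),\dots,z(a_d))\,K_w(a,b).
\end{align}
\end{defn}

Suppose $i\ge j$ and $b_j$ is strictly northeast of $a_i$. The cell in the column of $a_i$ and the row of $b_j$ cannot lie in $A\cup B$. It is therefore some $b_{j'}$ with $j'<j$, and the orderings are not compatible. It follows that $K_w$ has no poles for $0<q,t<1$.

\begin{lem}
\label{lem:independent}
The sum $L_w$ does not depend on the standard ordering $b$.
\end{lem}

\begin{proof}
Let $\Phi(\alpha,\beta)$ be the product of $\Pi(\alpha)$ and the right side of \eqref{kernel}, with variables $\alpha_i,\beta_j$ in place of $z(a_i),y(b_j)$. We first show that the sum of $\Phi$ over all permutations of $\alpha$ is symmetric in $\beta$.

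Fix $i$. The factors of $\Phi$ that involve an index other than $i$ and $i+1$ have a product that is symmetric in $\alpha_i,\alpha_{i+1}$ and in $\beta_i,\beta_{i+1}$. After rescaling $w$, it therefore suffices to treat $d=2$. There
\begin{align*}
\Phi=\frac{\alpha_1-q\alpha_2}{\alpha_1-\alpha_2}\cdot\frac{f(\beta_1)g(\beta_2)}{\prod_{i,j}(\alpha_i-\beta_j)},
\end{align*}
where $f(\beta)=(\alpha_2-q\beta)(qw\alpha_1-\beta)$ and $g(\beta)=(\alpha_1-\beta)(w\alpha_2-\beta)$. Since $f(\beta)-qg(\beta)=(1-qw)(q\alpha_1-\alpha_2)\beta$, we get
\begin{align*}
f(\beta_1)g(\beta_2)-f(\beta_2)g(\beta_1)=(1-qw)(q\alpha_1-\alpha_2)(\beta_1-\beta_2)(w\alpha_1\alpha_2-\beta_1\beta_2).
\end{align*}
Thus $\Phi(\alpha,\beta_1,\beta_2)-\Phi(\alpha,\beta_2,\beta_1)$ is antisymmetric in $\alpha$, which proves the claim.

Now treat $q,t,w$ as indeterminates and put $\alpha_i=z(a_i)$ and $\beta_j=\varepsilon\,y(b_j)$. Orderings $a$ that are not standard contribute zero. It remains to show that $\Phi$ tends to $\Pi(\alpha)K_w(a,b)$ as $\varepsilon\to1$ when $a$ and $b$ are standard. This is clear for compatible orderings.

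In general, the denominator has a simple zero at $\varepsilon=1$ for each $i\ge j$ such that $b_j$ is the northeast diagonal neighbor of $a_i$. The numerator has a zero for each $i>j$ such that $b_j$ is directly above $a_i$. Since $B$ shares no column with $A$ or $A'$, incompatible orderings give at least one zero of the numerator.

Consider a zero of the denominator and the $2\times2$ square that $a_i$ and $b_j$ span. Its southeast cell is some $a_{i'}$ with $i'>i$, and its northwest cell is some $b_{j'}$ with $j'<j$. So both columns of the square give zeros of the numerator. Different squares have different right columns, and the left column of the leftmost square is not among them. The numerator therefore vanishes to higher order than the denominator, and the limit is zero.
\end{proof}

Next we realize these sums in the modules of Section \ref{sec:hecke}. For an interval $I\subseteq\{1,\dots,m\}$, let $p_I\in\Hk_m$ be the idempotent that projects onto the vectors invariant under all $g_u$ with $u,u+1\in I$. For an indifference graph $H$ on $m$ vertices, let $I_v$ consist of $v$ and its smaller neighbors, and put
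\begin{align}
E_H=\big([\,|I_1|\,]\,p_{I_1}\big)\big([\,|I_2|\,]\,p_{I_2}\big)\cdots\big([\,|I_m|\,]\,p_{I_m}\big).
\end{align}

\begin{lem}
\label{lem:diagonal}
In any $M_\Theta$, the diagonal entry of $E_H$ at $v_S$ is $\prod_{\{u<v\}\in H}\zeta(c_u,c_v)$ if $S$ is $H$-admissible, and is zero otherwise.
\end{lem}

\begin{proof}
Let $I=I_m$. The tableaux $S'$ that agree with $S$ outside $I$ span the module of the skew shape occupied by $I$. If this shape is not a horizontal strip, then $S$ is not admissible and $p_Iv_S=0$.

Otherwise the invariant vectors of that module form a line. Let $\Pi(S')$ be $\Pi$ evaluated at the numbers $c_u$ of $S'$, for $u\in I$. By \eqref{seminormal} and \eqref{symmetrize}, the line is spanned by the unit vector $\sum_{S'}\sqrt{\Pi(S')/[\,|I|\,]!}\;v_{S'}$. Hence
\begin{align*}
p_Iv_S=\frac1{[\,|I|\,]!}\sum_{S'}\sqrt{\Pi(S)\Pi(S')}\;v_{S'}.
\end{align*}
The terms of $[\,|I|\,]\,p_Iv_S$ in which $m$ stays in its cell add up to
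\begin{align*}
\prod_{u\in I\setminus\{m\}}\zeta(c_u,c_m)\cdot p_{I\setminus\{m\}}v_S .
\end{align*}
The earlier factors of $E_H$ do not move $m$, so the other terms do not affect the diagonal entry. They also absorb $p_{I\setminus\{m\}}$, because $I\setminus\{m\}\subseteq I_{m-1}$. The lemma follows by induction on $m$.
\end{proof}

\begin{prop}
\label{prop:link}
If $0<q<1$, $t=q^k$ for a positive integer $k$, and $t\le w<1$, then $L_w\ge0$ for every link.
\end{prop}

\begin{proof}
\emph{Step 1: stretching the link.} Replace each cell $(i,j)$ by the $k$ cells of column $j$ in rows $k(i-1)+1,\dots,ki$. Keep all $k$ cells for the cells of $A\cup B$, and keep only the lowest one for the cells of $A'$. The result is a skew shape. Let $\bar A$ be the set of highest cells coming from $A$, and let $\bar A'$ be the set of cells coming from $A'$. The value of $q^{\text{column}-\text{row}}$ is $q^{1-k}z(a)$ on the cell of $\bar A$ coming from $a$, and $q^{1-k}y(b)$ on the cell of $\bar A'$ coming from $b$.

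We now remove the columns of $B$. A cell $(i,j)\in B$ is the only cell of $\sigma^3/\sigma^0$ in its column. So the cells of $\sigma^3/\sigma^0$ to its left lie in rows at least $i$, and those to its right lie in rows at most $i$. No cell of $A$ lies to its right in row $i$. After stretching, the cells coming from $A\cup A'$ are therefore in rows at least $k(i-1)+1$ on the left of column $j$, and in rows at most $k(i-1)+1$ on its right.

For each cell of $B$, delete its column and move everything to the left of that column one step up and one step right. We obtain a skew shape $\Theta$ with $(k+1)d$ cells. No remaining cell has changed its diagonal. The standard orderings of $\bar A$ and $\bar A'$, and their compatibility, are the same as for $A$ and $A'$. Moreover $\Theta=\Theta_0\cup\bar A'$, where $\Theta_0$ is a union of rectangles of height $k$ and total width $d$, lying in distinct rows and columns.

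\emph{Step 2: a matrix entry.} With $\lambda=(d,d)$ and $\tau=w$ in Theorem \ref{thm:hw}, put
\begin{align*}
Y=(1-q)^{-d}\sum_H\epsilon_HE_H\in\Hk_{2d}.
\end{align*}
This element does not depend on the link. It satisfies $Y=p\,Y\,p'$, where $p=p_{\{1,\dots,d\}}$ and $p'=p_{\{d+1,\dots,2d\}}$.

Let it act on $M_{\bar A\cup\bar A'}$, and let $Q$ be the orthogonal projection onto the span of the tableaux with $1,\dots,d$ in $\bar A$. Such a tableau is a pair of standard orderings $(a,b)$. By Lemma \ref{lem:diagonal}, Lemma \ref{lem:position} with $t=q$, and \eqref{collapse}, the diagonal entry of $Y$ there is $\Pi(z(a))\Pi(z(b))K_w(a,b)$. Here we use that $\zeta$ and $\xi$ are homogeneous of degree zero.

The projections $Q,p,p'$ commute, and their product projects onto a single unit vector $v'$. By Lemma \ref{lem:independent} and \eqref{symmetrize},
\begin{align*}
\langle v',Yv'\rangle=\tr(p'Qp\,Y)=\tr(QY)=[d]!\,L_w .
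\end{align*}

Now let $Y$ act on the last $2d$ letters of $M_\Theta$. Divide $\Theta$ into $k+1$ horizontal strips of size $d$, namely the $k$ layers of $\Theta_0$ followed by $\bar A'$. The tableaux that fill these strips in order span a tensor product of $k+1$ strip modules. It contains a unit vector $v$, unique up to sign, that is invariant under $\Hk_d^{\otimes(k+1)}$. Its factor in the last two strips is $v'$, so
\begin{align}
\label{entry}
\langle v,Yv\rangle=[d]!\,L_w .
\end{align}

\emph{Step 3: reduction to two rows.} Under $\Hk_{kd}$, the vector $v$ lies in a copy of $M_{\Theta_0}$. The shape $\Theta_0$ has exactly one semistandard tableau of content $(d^k)$, so the $\Hk_d^{\otimes k}$-invariant vectors of $M_{\Theta_0}$ form a line. Also $s_{\Theta_0}$ is a product of rectangular Schur functions of height $k$, so it contains $s_{(d^k)}$. The corresponding constituent has an invariant vector, and therefore contains that line. Thus $v$ has two properties:
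\begin{enumerate}
\item it is invariant under $\Hk_d^{\otimes(k+1)}$, and
\item it lies in the $(d^k)$-isotypic component for $\Hk_{kd}$.
\end{enumerate}
By Pieri's rule, an irreducible module $M_\eta$ contains a nonzero vector with these properties only if
\begin{align*}
\eta=\eta^i=(d+i,d^{k-1},d-i)\qquad\text{for some }0\le i\le d,
\end{align*}
and then such vectors form a line. Let $v_i$ be a unit vector on this line. Decompose $M_\Theta$ orthogonally into irreducible modules. The components of $v$ inherit (1) and (2), so
\begin{align}
\label{mixture}
\langle v,Yv\rangle=\sum_{i=0}^dr_i\,\langle v_i,Yv_i\rangle\qquad\text{with all }r_i\ge0 .
\end{align}

Finally, the link $\emptyset\subseteq(d)\subseteq(d)\subseteq(d+i,d-i)$ stretches to the shape $\eta^i$. By \eqref{entry}, $\langle v_i,Yv_i\rangle$ is $[d]!$ times the sum $L_w$ of this link. By Theorem \ref{thm:formula} and Lemma \ref{lem:strip}, that sum is a positive multiple of $C_{(d+i,d-i),(d,d)}(q,t,w)$. This coefficient is nonnegative by \eqref{rogers}, because $t\le w$. The proposition now follows from \eqref{entry} and \eqref{mixture}.
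\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:integer}]
Let $d=\lambda_N$. Split row $j$ of $\lambda$ into the set $U_j$ of its first $d$ cells and the set $V_j$ of the others. In our numbering these sets are consecutive intervals, in the order $U_N,V_N,U_{N-1},V_{N-1},\dots,U_1,V_1$. Group the tableaux in \eqref{formula} into classes, two tableaux being in the same class if they differ by permuting entries within each $U_j$. We show that each class has a nonnegative sum.

A vertex in some $V_j$ is adjacent in $G_\lambda$ to all or none of each $U_i$, and $\down$ maps $V_{j+1}$ into $V_j$. So the product of the factors $\zeta$ and $\xi$ that involve a vertex of some $V_j$ is constant on a class. It is nonnegative by the proof of Theorem \ref{thm:real}, since $w(u)\ge q^{\lambda_2-d}\tau^{N-1}\ge t$ for $u\in V_j$ with $j\ge2$.

By Lemma \ref{lem:strip}, $\psi_T$ and the factors $\zeta$ within the sets $U_j$ combine to a positive constant times $\prod_j\Pi(z(a^j))$. Here $a^j$ lists the cells of $T$ that contain the entries of $U_j$.

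For each $j<N$, the cells containing $U_{j+1}$, $V_{j+1}$ and $U_j$ form a link, because $U_{j+1}\cup V_{j+1}$ and $V_{j+1}\cup U_j$ are cliques. Standard orderings $a^N,\dots,a^1$ give an admissible tableau exactly when consecutive ones are compatible. The $i$th cell $u$ of $U_{j+1}$ has $w(u)=q^{d-i}w_j$, where
\begin{align*}
w_j=q^{\lambda_{j+1}-d}\tau^{N-j}\ge t .
\end{align*}
The sum over the class is therefore a nonnegative constant times
\begin{align*}
\sum_{a^1,\dots,a^N}\ \prod_{j=1}^N\Pi(z(a^j))\prod_{j=1}^{N-1}K_{w_j}(a^{j+1},a^j).
\end{align*}
Sum over $a^N$ first, then over $a^{N-1}$, and so on. By Lemma \ref{lem:independent} and \eqref{symmetrize}, the result is $[d]!$ times the product of the sums $L_{w_j}$ of the $N-1$ links. Each of these is nonnegative by Proposition \ref{prop:link}.
\end{proof}

\section{Expansions of Jack polynomials}
\label{sec:jack}

The monic Jack polynomial $P^{(\alpha)}_{\mu/\nu}$ is the limit of $P_{\mu/\nu}(x;q,q^{1/\alpha})$ as $q\to1$. The results of this section follow from those of Section \ref{sec:macdonald} by setting $t=q^{1/\alpha}$ and $\tau=q^{1/\beta}$, with $\alpha,\beta>0$, and taking this limit.

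\subsection{A tableau formula}

Let $\psi_T^{(\alpha)}>0$ be the limit of $\psi_T$. If the entries $u$ and $v$ of $T$ lie in the cells $(i,j)$ and $(i',j')$, put
\begin{align}
\delta_T(u,v)=(j'-j-1)-\frac{i'-i-1}{\alpha}.
\end{align}

\begin{cor}
The coefficient of $P^{(\beta)}_\lambda$ in $P^{(\alpha)}_{\mu/\nu}$ is
\begin{align}
&\prod_{u\in\lambda}\frac1{\arm_\lambda(u)+1+\leg_\lambda(u)/\beta}\ \sum_T\psi^{(\alpha)}_T\prod_{\{u<v\}\in G_\lambda}\left(1+\frac1{\delta_T(u,v)}\right)\\
&\qquad\times\prod_u\left(1-\frac{\arm_\lambda(u)+(\leg_\lambda(u)+1)/\beta}{\delta_T(u,\down(u))}\right),\nonumber
\end{align}
with the same ranges as in Theorem \ref{thm:formula}.
\end{cor}

By Lemma \ref{lem:position}, each $\delta_T$ that appears is at least $1/\alpha$ or at most $-1$. When $\beta=1$, the numerators in the last product are the ordinary hook lengths of $\lambda$.

\subsection{Positivity}

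\begin{cor}
\label{cor:jack}
The coefficient of $P^{(\beta)}_\lambda$ in every $P^{(\alpha)}_{\mu/\nu}$ is nonnegative if
\begin{enumerate}
\item $1/\alpha\ge\lambda_2-1+(N-1)/\beta$, or
\item $1/\alpha$ is an integer and $1/\alpha\ge\lambda_2-\lambda_N+(N-1)/\beta$.
\end{enumerate}
In particular, all Jack polynomials of degree $n\ge2$ are Schur positive for $0<\alpha\le1/(n-1)$.
\end{cor}

Anshelevich and Huang conjecture that $P^{(\alpha)}_\mu$ is positive in the basis $P^{(\beta)}_\lambda$ whenever $\beta/\alpha$ is a positive integer \cite{ah}. Part (1) proves this in degree $n$ when $\beta\le1$ and $\beta/\alpha\ge n-1$.

\section{Open problems}

\subsection{Small values of $k$}
In degree $n$, the numerical form of Haglund's conjecture remains open only for $k<n-1$, and there only for the $\lambda$ not covered by Corollary \ref{cor:haglund}. Proposition \ref{prop:link} removes the width of the tallest columns of $\lambda$ from the bound. If the other columns could be treated in the same way, the bound would become $k\ge N-1$. Going below $N-1$ needs a further idea, since $L_w$ can be negative for $w<t$, already when $d=1$.

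\subsection{Coefficientwise positivity}
The terms of \eqref{formula} are rational functions, and denominators such as the $[3]$ in our example disappear only after summing, as in \eqref{example}. A grouping of the tableaux with polynomial sums could lead to the statement $F^k_{\mu\lambda}\in\mathbb N[q]$ in the range of Corollary \ref{cor:haglund}.

\subsection{Real exponents}
We used the integrality of $k$ only to stretch a link. It would be interesting to know whether Proposition \ref{prop:link} holds for all $0<t\le w\le q$. This would extend the Schur case of Theorem \ref{thm:integer} to real exponents.

\end{document}
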